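\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\rr}{\mathbf r}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm O}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Vanishing of Koecher--Maass series]{On the vanishing of Koecher--Maass series of Siegel cusp forms}
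\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F46, 11F66, Secondary 11F27, 11F30}
\keywords{Koecher--Maass series, Siegel modular forms, theta series, genus, nonvanishing}

\begin{abstract}
We prove that in degree $17$, and in every degree $n\ge 33$, there is a non-zero cuspidal Hecke eigenform of level one and even weight whose Koecher--Maass series is identically zero. In fact its Fourier coefficients have average zero on every genus. Further, we show that a twist by a very degenerate Eisenstein series restores uniqueness: cusp forms of degree $n$ and even weight at least $(n+3)/2$ are determined by one twisted Koecher--Maass series in $O(\log n)$ variables. The proofs combine the arithmetic of sublattices with the first occurrence of theta lifts from definite orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}

The Koecher--Maass series is the Dirichlet series attached to a Siegel modular form by the Mellin transform. Let $M^n_k$ (resp. $S^n_k$) be the space of Siegel modular (resp. cusp) forms of even weight $k$ on $\Sp(n,\Z)$, and write
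\[ F(Z)=\sum_T a_F(T)\,e(TZ),\qquad e(TZ)=\exp(2\pi i\tr TZ). \]
For positive definite $T$ the number $a_F(T)$ depends only on the even lattice $M$ with Gram matrix $2T$, and we denote it by $a_F(M)$. Let $d(M)$ be $\det M$ if the rank of $M$ is even and $\frac12\det M$ if it is odd. Up to an elementary factor, the series in question is
\[ D(F,s)=\sum_M \frac{a_F(M)}{|\Or(M)|}\,d(M)^{-s}, \]
summed over the isometry classes of rank $n$. It has an analytic continuation and a functional equation, see \cite{Ma}.

When $n=1$, $D(F,s)$ is Hecke's $L$-series and determines $F$. When $n\ge2$ it records only one average of the Fourier coefficients for each discriminant, and the basic question arises whether it can vanish identically for a cusp form $F\ne0$. The available results are on the side of nonvanishing. In degree $2$ the averages are tied to central values of spinor $L$-functions by the theorem of Furusawa and Morimoto \cite{FM}. For Ikeda lifts there is an explicit formula of Ibukiyama and Katsurada \cite{IK}, and Das and Kohnen \cite{DK} proved nonvanishing results in large weight and any degree. As far as we know, the question has remained open, even for eigenforms. In this paper we show that vanishing does occur.

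To recover more of $F$, one twists $D(F,s)$ by automorphic forms on $\GL(n)$, see \cite{Ma,BK}. The twists by Selberg's Eisenstein series are again Dirichlet series with arithmetic coefficients, now in several variables. Let $\rr=(r_1,\dots,r_t)$ with $0=r_0<r_1<\dots<r_t=n$, and call the numbers $r_i-r_{i-1}$ the \emph{gaps} of $\rr$. Put
\begin{equation}\label{twist}
D_\rr(F;s_1,\dots,s_t)=\sum_M \frac{a_F(M)}{|\Or(M)|}\ \sum_{M_1\subset\dots\subset M_t=M}\ \prod_{i=1}^t d(M_i)^{-s_i},
\end{equation}
where $M_i$ runs over the primitive sublattices of rank $r_i$. The series converges absolutely when all $\Re(s_i)$ are large, and $t=1$ gives $D(F,s)$. Earlier work concerns the other extreme $t=n$. Kitaoka \cite{Ki} proved linear independence results for the inner sums, Martin \cite{Mar} showed that the twist by Eisenstein series determines a cusp form of degree $2$, and Herrera \cite{He} studied the series in degree $3$.

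Our main result is the following.

\begin{thm}\label{main}
Let $k\equiv0 \bmod 4$ and $k<n\le (6k-9)/5$. Then there is a non-zero Hecke eigenform $F\in S^n_k$ such that
\begin{equation}\label{genus}
\sum_{M\in\mathcal G}\frac{a_F(M)}{|\Or(M)|}=0
\end{equation}
for every genus $\mathcal G$ of rank $n$. In particular $D(F,s)$ is identically zero. Moreover $D_\rr(F)$ is identically zero whenever $\rr$ has a gap larger than $2k-n$.
\end{thm}

The first example has weight $16$ and degree $17$, and every degree $n\ge33$ occurs. In the opposite direction, we show that far fewer than $n$ variables suffice.

\begin{thm}\label{few}
For every $n\ge1$ there is an explicit $\rr$ with $t\le 7\log n+6$ such that the map $F\mapsto D_\rr(F)$ is injective on $S^n_k$ for all even $k\ge (n+3)/2$.
\end{thm}

Both proofs concern formal linear combinations $\xi$ of lattices of some rank $m$, and the least degree $g(\xi)$ in which the theta series of $\xi$ is non-zero. They split into an arithmetic part (\textit{part~A}), which relates $g(\xi)$ to the counting of sublattices, and an automorphic part (\textit{part~B}), which computes or bounds $g(\xi)$.

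\subsection*{Outline of \textit{part~A}}

\subsubsection*{Step~1} In a unimodular lattice of rank $2k$, the genus of a primitive sublattice of rank $n$ can be read off from its orthogonal complement. If $n>k$, the complement has smaller rank. So a cusp form which is a combination of theta series satisfies \eqref{genus}; see Proposition~\ref{compl}.

\subsubsection*{Step~2} For Theorem~\ref{few} we descend along the flag, keeping a non-zero combination of lattices at each stage. A step of length one is possible because a lattice of known discriminant is determined by a hyperplane section of prime discriminant.

\subsubsection*{Step~3} Under a congruence condition, a long step from rank $m$ to rank $r$ is possible as soon as $g(\xi)\le r$. The point is to arrive again at a \emph{prime} discriminant, so that the process can be repeated; see Proposition~\ref{long}.

\subsection*{Outline of \textit{part~B}}

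\subsubsection*{Step~1} We identify $g(\xi)$ with the first occurrence of an automorphic representation of an orthogonal group, and deduce $g(\xi)\le\lceil 3m/4\rceil$ for prime discriminants. Thus each long step removes about a quarter of the rank.

\subsubsection*{Step~2} We construct combinations of unimodular lattices with $g(\xi)>m/2$. Their standard $L$-functions contain many shifts of a symmetric square $L$-function, whose trivial zeros delay the first occurrence.

\medskip
Several of these ingredients have a history.

(i) The passage to orthogonal complements is the classical duality for Koecher's zeta functions (cf. \cite{Ma}). The use of sublattices of corank one in \textit{Step~2} of \textit{part~A} goes back to Kitaoka \cite{Ki}.

(ii) The descent starts from a theorem of B\"ocherer and Das \cite{BD} on fundamental Fourier coefficients. In Lemma~\ref{short} we also use two of their tools, primitive theta components and Taylor coefficients of lowest order.

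(iii) The link between $g(\xi)$ and $L$-functions is due to Rallis and B\"ocherer \cite{Bo}, and its combination with Arthur's classification follows Chenevier, Lannes and Ta\"ibi \cite{CL,CT}. We use the results of \cite{Art} as stated there. For their dependence on the twisted weighted fundamental lemma, see the introduction of \cite{CZ}.

All our examples have $k<n$, and we prove nothing about the untwisted series when $k\ge n$. We also do not know whether $t$ in Theorem~\ref{few} can be bounded independently of $n$.

\section{Notation and preliminaries}

\subsection{General notation}
(1) A \emph{lattice} is a free $\Z$-module $L$ of finite rank with a positive definite form $(\ ,\ )$ such that $Q(x)=\frac12(x,x)$ is integer-valued. If $Q$ is only rational-valued we speak of a \emph{rational lattice}. We write $L^*$ for the dual, and $U^\perp$ for the orthogonal complement of $U$ in $L\otimes\Q$. Embeddings are always isometric. If $U\subset L$ is primitive, then orthogonal projection identifies $L/U$ with the dual of $U^\perp\cap L^*$. Hence
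\begin{equation}\label{det}
\det U=\det L\cdot\det(U^\perp\cap L^*).
\end{equation}

(2) Let $X_{m,d}$ be the finite set of classes of lattices of rank $m$ with $d(L)=d$. For $\xi=\sum c_L[L]\in\C[X_{m,d}]$ we put $\deg\xi=\sum c_L$ and
\[ \res_{r,d'}\xi=\sum_L c_L\sum_{M\subset L}[M]\ \in\C[X_{r,d'}], \]
where $M$ runs over the primitive sublattices of rank $r$ with $d(M)=d'$.

(3) For a tuple $x=(x_1,\dots,x_j)$ of vectors, $Q(x)$ denotes the matrix $\frac12((x_i,x_{i'}))$. We put
\[ \vartheta^{(j)}(\xi)=\sum_L c_L\sum_{x\in L^j}e(Q(x)Z),\qquad \vartheta^{(0)}(\xi)=\deg\xi. \]
Siegel's operator $\Phi$ maps $\vartheta^{(j)}(\xi)$ to $\vartheta^{(j-1)}(\xi)$. For $\xi\neq0$ we have $\vartheta^{(m)}(\xi)\ne0$, and $g(\xi)$ is the least $j$ with $\vartheta^{(j)}(\xi)\ne0$.

(4) By Weber's theorem, a primitive positive semi-definite integral quadratic form of rank at least $2$ represents infinitely many primes. (The general case follows from the binary one by restriction to a suitable plane.)

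\subsection{Lattices of square-free discriminant}
Let $L\in X_{m,d}$ with $m\ge2$ and $d$ odd and square-free. Put $N=d$ if $m$ is even and $N=4d$ if $m$ is odd, and let $Q^\#=NQ$, viewed as a form on $L^*$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] If $v\in L^*$ is primitive, then $d(v^\perp\cap L)=Q^\#(v)$.
\item[(b)] The form $Q^\#$ is integral and primitive, and its level divides $N$. If $v$ generates the cyclic group $L^*/L$, then $Q^\#(v)$ is prime to $N$.
\item[(c)] Let $d=p$ be a prime. Then $\mu\in L^*/L$ is determined up to sign by $Q(\mu)\bmod1$, and $X_{m,p}$ is a single genus.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{det}, and it shows that $Q^\#$ is integral. The dual of $(L^*,Q^\#)$ is $N^{-1}L$, which gives the level. If $v$ generates $L^*/L$, then $\det L\cdot(v,v)$ is prime to $\det L$, as the discriminant form is non-degenerate. Thus $Q^\#(v)$ is prime to $N$. For a prime $\ell\nmid N$ the lattice $L\otimes\Z_\ell$ is unimodular, so that $Q$ takes a unit value on it. This proves (b).

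The first claim in (c) follows from (b), because $t^2\equiv t'^2 \bmod N$ implies $t\equiv\pm t'\bmod \det L$. There are two non-degenerate quadratic forms on $\Z/p$ and four on $\Z/2p$, and in each case their signatures modulo $8$ are distinct. By Milgram's formula, $m$ and $p$ therefore determine the discriminant form, and this determines the genus \cite{Ni}.
\end{proof}

\subsection{Theta components}
Let $p$ be $1$ or an odd prime. All the groups $L^*/L$ with $L\in X_{m,p}$ can be identified with one quadratic module $A$, uniquely up to sign. For $\xi\in\C[X_{m,p}]$ and $\mu\in A^j$ we may therefore define
\[ \vartheta^{(j)}_\mu(\xi)=\vartheta^{(j)}_{-\mu}(\xi)=\sum_Lc_L\sum_{x\in\mu+L^j}e(Q(x)Z). \]
The next lemma is the familiar irreducibility of the even part of the Weil representation for prime discriminant.

\begin{lem}\label{comp}
If $\mu\ne\pm\nu$, then $\vartheta^{(j)}_\mu(\xi)$ and $\vartheta^{(j)}_\nu(\xi)$ have no exponent in common. Either all the $\vartheta^{(j)}_\mu(\xi)$ vanish, or none does.
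\end{lem}

\begin{proof}
Write $\mu_i=t_i\gamma$ with $\gamma$ a generator of $A$. The matrix $Q(x)$ determines all $t_it_{i'}$ modulo $|A|$, and hence $\mu$ up to a common sign. Now suppose that $\vartheta_\nu^{(j)}(\xi)=0$. The inversion formula gives
\[ \sum_\mu \exp\Big(2\pi i\sum_h(\mu_h,\nu_h)\Big)\,\vartheta^{(j)}_\mu(\xi)=0, \]
and separating exponents we get $\vartheta^{(j)}_0(\xi)=0$. The same relation with $\nu=0$ then shows that all components vanish.
\end{proof}

\subsection{Elliptic modular forms}

\begin{lem}\label{ell}
Let $h\ne0$ be a modular form of weight $\kappa\in\frac12\Z$, $\kappa\ge3$, on $\Gamma_0(N)$ with character $\chi$.
\begin{enumerate}
\item[(a)] If $(l,N)=1$, then $a_h(n)\ne0$ for some $n$ prime to $l$.
\item[(b)] Suppose that $\kappa\in\Z$, that $N>1$ is square-free and that $\chi$ is primitive. Then for each $t\mid N$ there are infinitely many primes $\ell$ with $a_h(t\ell)\ne0$.
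\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is contained in \cite[Theorem~4.6.8]{Mi} and \cite[Theorem~1]{SS}. In (b), the space has a basis $\{h_i\}$ consisting of the newforms and of the Eisenstein series with $\ell$-th coefficient $\chi_1(\ell)+\chi_2(\ell)\ell^{\kappa-1}$, where $\chi=\chi_1\chi_2$ with coprime conductors. The coefficients of $h_i$ are multiplicative, and $a_{h_i}(t)\ne0$ (see \cite[Theorem~4.6.17]{Mi} for the newforms). If (b) failed, the functions $\ell\mapsto a_{h_i}(\ell)$ would be linearly dependent outside a finite set of primes. By Chebotarev's theorem, so would be the characters of the attached Galois representations. This is impossible, since their irreducible constituents are pairwise non-isomorphic.
\end{proof}

\subsection{Theta lifts}\label{lifts}
Let $V$ be a positive definite quadratic space over $\Q$ of even dimension $m\ge8$, and let $\pi$ be an irreducible automorphic representation of $\Or(V)$. It is automatically cuspidal. Let $g(\pi)$ be the least $j$ for which the theta lift of $\pi$ to $\Sp(j)$, the symplectic group of rank $j$, is non-zero. The lifts to all larger ranks are then non-zero. We define $g(\pi_v)$ in the same way at each place $v$.

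Let $\Lambda(s,\pi)$ be the complete standard $L$-function of the doubling method \cite{Ya}. Its local factors have no zeros, and they are given by the Satake parameters at unramified places. If $\pi_\infty$ is trivial, and so tempered, the archimedean factor is holomorphic for $\Re(s)>0$. We use the following results.

\begin{enumerate}
\item[(T1)] (\cite{Moe}, with the tower property \cite{Ra2}.) If an irreducible cuspidal representation of $\Sp(j)$ has a non-zero lift $\pi$ to $\Or(V)$, then $\pi$ is irreducible and its lift back to $\Sp(j)$ is cuspidal and non-zero. In particular $g(\pi)=j$.
\item[(T2)] (\cite{SZ}.) For each prime $\ell$ we have $g(\pi_\ell)+g(\pi_\ell\otimes\det)=m$.
\item[(T3)] (\cite{Ya}.) If $g(\pi)<m/2$, then $\Lambda(s,\pi)$ has a pole at $s=m/2-g(\pi)$.
\item[(T4)] (\cite[\S1]{GQT}.) Let $m/2\le j\le m-1$, put $s_j=j+1-m/2$, and assume $g(\pi)\ge j$. If $g(\pi)=j$, then $\Lambda(s_j,\pi)\ne0$. Conversely, if $g(\pi_v)\le j$ for all $v$, then $\Lambda(s,\pi)$ is holomorphic at $s_j$, and $g(\pi)=j$ provided that $\Lambda(s_j,\pi)\ne0$.
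\item[(T5)] (\cite[Theorem~1.1]{GJS}.) Let $\chi$ be a Hecke character with $\chi^2=1$, viewed on $\Or(V)$ through the spinor norm. If a partial $L$-function $L^S(s,\pi\otimes\chi)$ has a pole at $s=m/2-j>0$, then $g(\pi\otimes\chi\otimes\epsilon)\le j$ for some character $\epsilon$ which is the product of $\det_v$ over an even number of places.
\end{enumerate}

\subsection{Arthur parameters}\label{arthur}
A parameter is a formal sum $\psi=\boxplus_i\,\tau_i[b_i]$ of distinct terms, where $\tau_i$ is a self-dual cuspidal representation of $\GL(n_i)$, orthogonal if $b_i$ is odd and symplectic if $b_i$ is even. Its dimension is $\sum n_ib_i$. We write $[b]$ for $1[b]$, and
\[ L(s,\tau[b])=\prod_{h=1}^{b}L\Big(s+\frac{b+1}2-h,\tau\Big). \]
All $L$-functions are in the unitary normalisation, without archimedean factors.

\begin{enumerate}
\item[(A1)] (\cite[Theorem~2.1]{CZ}.) For $\pi$ as in subsection~\ref{lifts} there is a parameter of dimension $m$ which gives the Satake parameters of $\pi$ at almost all primes.
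\end{enumerate}

Let $I_w$ be the two-dimensional representation of the real Weil group attached to cusp forms of weight $w+1$. The \emph{segment} of $I_w[b]$ is the set of the $b$ numbers $(w+b+1)/2-h$, $1\le h\le b$. Let $4\mid k$, let $b\ge3$ be odd, and let $\psi$ be an everywhere unramified parameter of dimension $2k$ with
\begin{equation}\label{shape}
\psi_\infty=\bigoplus_h I_{w_h}[c_h]\oplus\sgn[b]\oplus\eta,\qquad \eta\in\{1,\sgn\},
\end{equation}
where the segments form a partition of $\{(b+1)/2,\dots,k-1\}$. Fix $j>2k$ and put $B=2j+1-2k$ and $\psi^+=\psi\boxplus[B]$. If $\lambda$ is a sum of terms of $\psi^+$ or of $\psi_\infty^+$, of even dimension, let $z_\lambda$ be the element of the centralizer which is $-1$ on $\lambda$ and $1$ on the other terms.

\begin{enumerate}
\item[(A2)] (\cite[Th\'eor\`eme~7.1, Proposition~18.3]{MR}; see also \cite[\S5]{CT}.) The irreducible lowest weight module of scalar weight $k$ of $\Sp(j,\R)$ lies in the packet of $\psi_\infty^+$. For one of the two Whittaker data, its character $\rho$ is given by
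\[ \rho(z_{I_{w_h}[c_h]})=(-1)^{e_h},\qquad \rho(z_{\sgn[b]\oplus[B]})=-1,\qquad \rho(z_{\psi_\infty})=1, \]
where $e_h$ is the number of even integers in the segment of $I_{w_h}[c_h]$.
\item[(A3)] (\cite[Theorem~1.5.2]{Art}.) Write $\psi^+=\boxplus_i\,\tau_i[b_i]$, and define a character of the group of the global $z_\lambda$ by
\[ \varepsilon_\psi(z_\lambda)=\prod_{i\in\lambda}\ \prod_{i'\notin\lambda}\varepsilon(\tau_i\times\tau_{i'})^{\min(b_i,b_{i'})}. \]
Here $\varepsilon$ is the root number, which is $1$ for two representations of the same type. If $\rho=\varepsilon_\psi$ on this group, then $M^j_k$ contains a non-zero eigenform with parameter $\psi^+$.
\end{enumerate}

\section{Part~A: arithmetic aspects}

\subsection{Step 1: Orthogonal complements}

\begin{prop}\label{compl}
Let $k<n<2k$ and $\xi\in\C[X_{2k,1}]$, and suppose that $F=\vartheta^{(n)}(\xi)$ is a cusp form. Then \eqref{genus} holds for every genus, and $D_\rr(F)=0$ whenever $\rr$ has a gap larger than $2k-n$.
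\end{prop}

\begin{proof}
We have $\vartheta^{(j)}(\xi)=0$ for $j<n$. Every sublattice has a unique primitive closure, so by induction on the determinant the corresponding sums of primitive representation numbers vanish too. Thus
\begin{equation}\label{zero}
\sum_Lc_L\sum_{\substack{U\subset L\text{ primitive}\\ \operatorname{rank}U=j}}w(U)=0\qquad(j<n)
\end{equation}
for every finitely supported function $w$ on isometry classes.

The left side of \eqref{genus} is $\sum_Lc_L\,\#\{M\subset L\mid M\in\mathcal G\}$. We group the $M$ according to their primitive closure $P$. The number of sublattices of $P$ which lie in $\mathcal G$ is a product of local numbers, so it depends only on the genus of $P$. Put $U=P^\perp\cap L$. As $L$ is unimodular, the discriminant form of $P$ is the negative of that of $U$. Hence $U$ determines the genus of $P$ \cite{Ni}, and our sum has the shape \eqref{zero} with $j=2k-n<n$.

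In the same way, a coefficient of $D_\rr(F)$ counts flags $M_1\subset\dots\subset M_t$ in $L$ with prescribed determinants, with weights $c_L$. Let $P_h$ be the primitive closure of $M_h$ in $L$, so that $M_h=M_t\cap P_h$. The number of $M_t\subset P_t$ with prescribed indices $[P_h:M_h]$ does not depend on the quadratic form. It is therefore enough to treat flags of primitive sublattices $P_h$ with prescribed determinants.

Suppose that $c=r_i-r_{i-1}>2k-n$. Put $P_0=0$ and $P_h'=P_h^\perp\cap L$, and let $U$ be the primitive closure of $P_{i-1}+P_i'$. It has rank $2k-c<n$ and bounded determinant. To give the flag is the same as to give $U$ together with two mutually orthogonal chains
\[ P_1\subset\dots\subset P_{i-1},\qquad P_t'\subset\dots\subset P_i' \]
of primitive sublattices of $U$ of the appropriate ranks. Since $\det P_h=\det P_h'$, the number of flags belonging to $U$ depends only on the class of $U$. We conclude by \eqref{zero}.
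\end{proof}

\subsection{Step 2: Hyperplanes of prime discriminant}

\begin{lem}\label{hyper}
Let $m\ge2$, let $d$ be odd and square-free, and let $0\ne\xi\in\C[X_{m,d}]$. Then $\res_{m-1,q}\xi\ne0$ for infinitely many primes $q$.
\end{lem}

\begin{proof}
Choose $L$ with $c_L\ne0$. By Lemma~\ref{basic} and Weber's theorem, $L$ has a primitive sublattice $M\in X_{m-1,q}$ for infinitely many odd primes $q$. Any $L'\in X_{m,d}$ which contains $M$ primitively can be written as
\begin{equation}\label{glue}
L'=M+\Z(\mu+y),\qquad \mu\in M^*,\quad y\perp M.
\end{equation}
Here $(y,y)=\det L'/\det M$ and $Q(\mu)\equiv-Q(y)\bmod 1$. By Lemma~\ref{basic}(c), the pair $\pm\mu$ in $M^*/M$ depends only on $m$, $d$ and $q$. Therefore $L'\cong L$, and the coefficient of $[M]$ in $\res_{m-1,q}\xi$ is a positive multiple of $c_L$.
\end{proof}

\subsection{Step 3: Sublattices of prime discriminant and large corank}
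Throughout this subsection $p$ is an odd prime, and $c\ge5$ satisfies $c\equiv1\bmod4$. We first refine Lemma~\ref{hyper} so as to keep track of theta series.

\begin{lem}\label{short}
Let $j\ge1$, $m=j+c$ and $\xi\in\C[X_{m,p}]$ with $\vartheta^{(j)}(\xi)\ne0$. Then $\vartheta^{(j-1)}(\res_{m-1,q}\xi)\ne0$ for infinitely many primes $q$.
\end{lem}

\begin{proof}
Consider
\[ \Theta(Z)=\sum_{\mu\in A^j}\vartheta_\mu^{(j)}(\xi)(NZ)=\sum_S\beta(S)\,e(SZ). \]
This is a combination of the theta series of the lattices $(L^*,Q^\#)$. It is thus a modular form of weight $m/2$ on $\Gamma_0^{(j)}(N)$ with a character, and $\beta$ is invariant under $\GL(j,\Z)$. By Lemma~\ref{comp} it is non-zero.

\smallskip
\noindent\textbullet\ \textbf{Claim:} For infinitely many primes $q$ there is an $S$ with $\beta(S)\ne0$ and $S_{11}=q$.
\smallskip

If $j=1$, then $m$ is even and $\Theta$ has level $p$ and character $(\frac{\cdot}{p})$, so that Lemma~\ref{ell}(b) applies. Let $j\ge2$. By Weber's theorem it suffices to find a primitive $S$ of rank at least $2$ with $\beta(S)\ne0$.

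Let $\gamma$ generate $A$. The component with $\mu=(\gamma,0,\dots,0)$ is non-zero by Lemma~\ref{comp}. Its weight exceeds $j/2$, so it is not a singular form \cite{Fr2}. Hence there is a positive definite $S$ such that $\beta(S)\ne0$ and $n_1=S_{11}$ is prime to $N$.

Let $S_0$ be the upper left block of $S$ of size $j-1$, and let $\varphi(\tau,z)\ne0$ be the Fourier--Jacobi coefficient of $\Theta$ of index $S_0$. A non-zero Taylor coefficient of $\varphi$ at $z=0$ of lowest total order is an elliptic modular form on $\Gamma_0(N)$ with a character. By Lemma~\ref{ell}(a) it has a non-zero coefficient at some $n_2$ prime to $n_1$. So there is an $S'$ with upper left block $S_0$, last diagonal entry $n_2$, and $\beta(S')\ne0$. This $S'$ is primitive, and its rank is at least $2$ if $j\ge3$.

If $j=2$ and $S'$ had rank one, then $n_1$ would be a square. But now $m\equiv3\bmod4$ and $n_1$ is odd. By Lemma~\ref{basic}(a), $n_1$ is a square times the determinant of a lattice of rank $m-1\equiv2\bmod4$. An odd determinant in such a rank is $\equiv 3\bmod 4$, so $n_1$ is not a square. This proves the claim.

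Now let $S$ be as in the claim, with $q$ odd. The number $\beta(S)$ counts the tuples $x\in(L^*)^j$ with $Q^\#(x)=S$, with weights $c_L$. The vector $v=x_1$ is primitive, and the pairs $\pm v$ correspond to the primitive sublattices $M=v^\perp\cap L$ in $X_{m-1,q}$. Write $L$ as in \eqref{glue}, with $(v,y)=1$. Then
\[ L^*=\{u+tv\mid u\in M^*,\ t+(u,\mu)\in\Z\}. \]
If $x_i=u_i+t_iv$ for $i\ge2$, then $S$ prescribes the $t_i$ and the Gram matrix of the $u_i$. The only other condition is $(u_i,\mu)\equiv-t_i\bmod 1$. Changing the sign of $v$ changes that of $\mu$, and $\pm\mu$ does not depend on $L$ or $M$. Thus $\beta(S)$ is a sum of Fourier coefficients of the components $\vartheta_\nu^{(j-1)}(\res_{m-1,q}\xi)$. One of these is therefore non-zero, and Lemma~\ref{comp} finishes the proof.
\end{proof}

\begin{prop}\label{long}
Let $r\ge3$ be odd, $m=r+c$ and $\xi\in\C[X_{m,p}]$ with $\vartheta^{(r)}(\xi)\ne0$. Then $\res_{r,\ell}\xi\ne0$ for infinitely many primes $\ell$.
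\end{prop}

\begin{proof}
Note that $m$ is even. For a rational lattice $P$ put
\[ R(P)=\sum_Lc_L\,\#\{\text{embeddings }P\to L^*\}. \]
If $P$ is a lattice, every such embedding has image in $L$, by Lemma~\ref{basic}(c).

\smallskip
\noindent\textbullet\ \textbf{A rational lattice of rank $r$ with $R(P)\ne0$.}
Applying Lemma~\ref{short} $r$ times, we find odd primes $q_1,\dots,q_r$, with $q:=q_r\ne p$, such that
\[ \deg\big(\res_{c,q_r}\cdots\res_{m-1,q_1}\xi\big)\ne0. \]
This number counts the primitive $U\subset L$ in $X_{c,q}$, together with a complete flag between $U$ and $L$ having prescribed determinants. For given $U$ the number of such flags depends only on the class of $L/U$, that is, on the class of its dual $U^\perp\cap L^*$. So for some rational lattice $P$ of determinant $2q/p$, the weighted number of primitive embeddings $P\to L^*$ is non-zero.

All embeddings of $P$ are primitive. Indeed, if the image has index $i$ in its primitive closure, then $2q/i^2$ is an integer by \eqref{det}. Hence $R(P)\ne0$.

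Fix one embedding $P\subset L_0^*$. The lattice $P\cap L_0$ has integral determinant and index $1$ or $p$ in $P$. Thus the index is $p$, and $d(P\cap L_0)=pq$. By Lemma~\ref{hyper}, $P\cap L_0$ contains a lattice $M\in X_{r-1,q'}$ for some prime $q'\nmid 2p$.

\smallskip
\noindent\textbullet\ \textbf{An elliptic modular form.}
Let $x\colon M\to L$ be any embedding, with $L\in X_{m,p}$. Its image is primitive in $L$, as $\det M$ is prime. It is also primitive in $L^*$, because the primitive closure in $L^*$, taken modulo $x(M)$, is killed both by $p$ and by $q'$. Put $K_x=x(M)^\perp\cap L$. Orthogonal projection identifies $L^*/x(M)$ with $K_x^*$, so that $K_x\in X_{c+1,pq'}$. Therefore
\[ H(\tau)=\sum_Lc_L\sum_{x\colon M\to L}\ \sum_{y\in K_x^*}e\big(pq'Q(y)\tau\big) \]
is a modular form of integral weight $(c+1)/2$ on $\Gamma_0(pq')$, with the primitive character $(\frac{\cdot}{pq'})$.

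Let $i>0$. Then $a_H(i)$ counts the pairs $(x,w)$, where $w=x(\mu)+y\in L^*$ is taken modulo $x(M)$, with $\mu\in M^*$, $y\in K_x^*$ and $Q(y)=i/pq'$. Since $pQ(w)\in\Z$, we have $pQ(\mu)\equiv-i/q'\bmod1$. By Lemma~\ref{basic}(c), this determines $\pm\mu$ in $M^*/M$. If such a $\mu$ exists, put $P_i=M+\Z(\mu+y)$ with $y\perp M$ and $Q(y)=i/pq'$. Then
\[ a_H(i)=R(P_i)\quad\text{or}\quad a_H(i)=2R(P_i), \]
according as $\mu\in M$ or not. If there is no such $\mu$, then $a_H(i)=0$. As $P$ is one of the $P_i$, we see that $H\ne0$.

\smallskip
\noindent\textbullet\ \textbf{End of the proof.}
By Lemma~\ref{ell}(b), $a_H(p\ell)\ne0$ for infinitely many odd primes $\ell$. For $i=p\ell$ the denominator of $Q(w)$ divides both $p$ and $q'$. So $P_{p\ell}$ is a lattice, and its determinant is $2\ell$. Its embeddings in $L^*$ land in $L$ and are primitive there. The coefficient of $[P_{p\ell}]$ in $\res_{r,\ell}\xi$ is therefore $R(P_{p\ell})/|\Or(P_{p\ell})|\ne0$.
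\end{proof}

\section{Part~B: The automorphic part}

In this section $m\ge8$ is even and $p$ is $1$ or an odd prime. Fix $L\in X_{m,p}$ and put $V=L\otimes\Q$ and $K=\Or(V_\infty)\times\prod_\ell\Or(L_\ell)$. We identify $\xi=\sum c_{L'}[L']$ with the function $L'\mapsto c_{L'}|\Or(L')|$ on
\[ X_{m,p}=\Or(V)(\Q)\backslash\Or(V)(\A)/K. \]
Up to a constant, $\vartheta^{(j)}(\xi)$ is then the theta lift of $\xi$ formed with the Gaussian and the characteristic functions of the $L_\ell^j$.

\subsection{Step 1: An upper bound for the first occurrence}

\begin{lem}\label{first}
Let $0\ne\xi\in\C[X_{m,p}]$. There is an irreducible automorphic representation $\pi$ of $\Or(V)$ such that $\pi^K$ is not orthogonal to $\xi$ and $g(\pi)=g(\xi)$.
\end{lem}

\begin{proof}
Put $j=g(\xi)$. If $j=0$ we take the trivial representation. Otherwise all the components $\vartheta_\nu^{(j-1)}(\xi)$ vanish by Lemma~\ref{comp}, so that $\Phi$ kills every $\vartheta^{(j)}_\mu(\xi)$. The transforms of $\vartheta^{(j)}(\xi)$ under $\Sp(j,\Z)$ are combinations of these. Hence $\vartheta^{(j)}(\xi)$ is a cusp form.

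Choose a vector in an irreducible cuspidal representation of $\Sp(j)$ which is not orthogonal to $\vartheta^{(j)}(\xi)$. By adjointness, its lift to $\Or(V)$ with the same Schwartz function is $K$-invariant and not orthogonal to $\xi$. Now apply (T1).
\end{proof}

\begin{lem}\label{local}
Let $\ell$ be a prime and $j\le m/2-2$. Suppose that a character $\omega$ of $\Or(L_\ell)$ occurs in the Schwartz space of $V_\ell^j$. Then for every $u\in\Z_\ell^\times$ there is a $v\in L_\ell$ with $Q(v)=u$ such that $\omega$ is trivial on the reflection in $v$. Moreover, if $\pi^K\ne0$, then the local first occurrence of $\pi$ is at most $m/2+1$ at every place.
\end{lem}

\begin{proof}
Let $x\in V_\ell^j$ lie in the support of an $\omega$-eigenfunction. Then $\omega$ is trivial on the stabilizer of $x$. The image of $x^\perp\cap L_\ell$ in $L/\ell L$ has codimension at most $j$, and its radical has dimension at most $j+1$. So it has a non-degenerate subspace of dimension at least $m-2j-1\ge3$. By Hensel's lemma $x^\perp\cap L_\ell$ contains a hyperbolic plane, which represents $u$. This proves the first assertion.

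In particular $\omega\ne\det$. If $\pi^K\neq0$, it follows that $g(\pi_\ell\otimes\det)\ge m/2-1$, and (T2) gives $g(\pi_\ell)\le m/2+1$. Finally $\pi_\infty$ is trivial, so that $g(\pi_\infty)=0$.
\end{proof}

\begin{prop}\label{upper}
For $0\ne\xi\in\C[X_{m,p}]$ we have $g(\xi)\le\lceil 3m/4\rceil$.
\end{prop}

\begin{proof}
Let $\pi$ be as in Lemma~\ref{first}, let $\boxplus_i\,\tau_i[b_i]$ be its parameter (A1), and put $j=\lceil3m/4\rceil$.

Suppose first that all $b_i\le m/2$. As $s_j\ge m/4+1$, the value $L^S(s_j,\pi)$ is a product of values $L^S(s,\tau_i)$ with $s\ge3/2$. These are absolutely convergent Euler products. So $\Lambda(s,\pi)$ has no zero at $s_j$, and $g(\pi)\le j$ by (T4) and Lemma~\ref{local}.

Otherwise, say, $b_1>m/2$. Then $\tau_1=\chi$ is a character with $\chi^2=1$, the number $b_1\ge5$ is odd, and $b_i<b_1$ for $i\ne1$. At $s=(b_1+1)/2$ the function $L^S(s,\pi\otimes\chi)$ has one factor $\zeta^S(1)$, while all its other factors are evaluated to the right of $1$. So it has a pole there. By (T5),
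\[ g(\pi\otimes\chi\otimes\epsilon)\le (m-b_1-1)/2\le m/2-2 \]
for some $\epsilon$. We apply Lemma~\ref{local} to the restriction of $\chi_\ell\epsilon_\ell$ to $\Or(L_\ell)$. Taking $u=1$ gives $\epsilon_\ell=1$, and then a general $u$ shows that $\chi_\ell$ is unramified. This holds for all $\ell$. Hence $\chi$ and $\epsilon$ are trivial, and again $g(\pi)\le j$.
\end{proof}

\subsection{Step 2: Unimodular lattices with late first occurrence}

\begin{prop}\label{late}
Let $4\mid k$, $u\ge1$ and $k\ge5u+9$. Then there is a $\xi\in\C[X_{2k,1}]$ with $g(\xi)=k+u$.
\end{prop}

\begin{proof}
We identify an elliptic cuspidal eigenform of level one with its automorphic representation. Put
\[ b=2u+3,\qquad a=5u+9=(5b+3)/2. \]

\noindent\textbullet\ \textbf{The parameter.}
The form $\Delta E_4^{u-1}$ has weight $2b+2$ and is positive on the imaginary axis, so its central $L$-value is non-zero. Hence there is an eigenform $f$ of weight $2b+2$ with $L(\frac12,f)\ne0$. For each $i\equiv a\bmod2$ with $a\le i\le k-2$, choose an eigenform $h_i$ of weight $2i+2$. Let $\sigma=1$ if $a$ is even. If $a$ is odd, let $\sigma=\Sym^2h$ for an eigenform $h$ of weight $k$. These forms exist because $a\ge14$ and $k\ge16$. Put
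\[ \psi=\Sym^2f\,[b]\ \boxplus\ f[b+1]\ \boxplus\ \big(\boxplus_i\,h_i[2]\big)\ \boxplus\ \sigma. \]
The archimedean parameter of $\Sym^2f$ is $I_{4b+2}\oplus\sgn$. The segments coming from $f[b+1]$, $\Sym^2f\,[b]$ and $h_i[2]$ are, respectively,
\[ \{\tfrac{b+1}2,\dots,\tfrac{3b+1}2\},\qquad\{\tfrac{3b+3}2,\dots,a-1\},\qquad\{i,i+1\}. \]
When $a$ is odd, $\sigma$ contributes the segment $\{k-1\}$. Thus $\psi$ has the shape \eqref{shape}.

\smallskip
\noindent\textbullet\ \textbf{The signs.}
An eigenform $f_1$ of weight $k_1$ has $\varepsilon(f_1)=(-1)^{k_1/2}$. If $f_2$ has weight $k_2$ and $k_1<2k_2$, then the archimedean root numbers give $\varepsilon(f_1\times\Sym^2f_2)=-\varepsilon(f_1)$. Consequently
\[ \varepsilon(f\times\Sym^2f)=-1,\qquad\varepsilon(f\times\sigma)=(-1)^a,\qquad\varepsilon(h_i\times\sigma)=(-1)^a(-1)^{i+1}=-1. \]
In (A3) only the pairs of opposite type with $\min(b_i,b_{i'})$ odd contribute, and these are exactly the pairs just listed. The elements $z_\lambda$ in the following table generate the global group, and (A2), (A3) give their values:
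\[
\begin{array}{c|cccc}
\lambda & h_i[2] & f[b+1] & \Sym^2f\,[b]\boxplus[B] & \psi\\ \hline
\rho(z_\lambda) & -1 & (-1)^{(b+1)/2} & -1 & 1\\
\varepsilon_\psi(z_\lambda) & -1 & (-1)^{a+1} & -1 & 1
\end{array}
\]
For the third value of $\rho$, note that the segment of $I_{4b+2}[b]$ is symmetric about the odd number $2b+1$, and so contains an even number of even integers. Since $a=2b+1+(b+1)/2$, the two rows agree. By (A3) there is an eigenform in $M_k^j$, with $j>2k$, whose parameter is $\psi\boxplus[B]$.

By Freitag's theorem on singular forms \cite[Kapitel~IV]{Fr1}, $\vartheta^{(j)}\colon\C[X_{2k,1}]\to M^j_k$ is an isomorphism for $j>2k$. The space $\C[X_{2k,1}]$ has a basis of Hecke eigenvectors, and $\vartheta^{(j)}$ adds $[B]$ to their Satake parameters (\cite{Ra1}, \cite[\S7.1]{CL}). Hence there is an eigenvector $\xi$ with parameter $\psi$. The representation $\pi$ attached to $\xi$ by Lemma~\ref{first} has the same Hecke eigenvalues, so that the finite part of $\Lambda(s,\pi)$ is
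\[ L(s,\pi)=L(s,f[b+1])\,L(s,\sigma)\prod_{|t|\le u+1}L(s+t,\Sym^2f)\prod_iL(s,h_i[2]). \]

\noindent\textbullet\ \textbf{The first occurrence.}
All these factors are entire, except for $L(s,\sigma)=\zeta(s)$ when $a$ is even. The gamma factor of $\Sym^2f$ is $\Gamma_\R(s+1)\Gamma_\C(s+2b+1)$. So $L(s,\Sym^2f)$ vanishes at $s=-1,-3,\dots$, whereas it is non-zero at $s=0,1,2,\dots$. The zero at $-1$ gives
\begin{equation}\label{zeros}
L(s,\pi)=0\qquad(s=1,\dots,u),
\end{equation}
provided that we find a second zero at $s=1$ when $a$ is even. In that case $u$ is odd. If $u\ge3$, we use the zero of $L(s,\Sym^2f)$ at $-3$. If $u=1$, then $h_{14}$ is present, and $L(\frac12,h_{14})=0$ because its weight is $30$.

At $s=u+1$ the symmetric square of $f$ is evaluated at integers $\ge0$, the $L$-function of $f$ at $-\frac12,\frac12,\frac32,\dots$, and the remaining factors at points $\ge\frac32$. None of these values vanishes, by the choice of $f$ and its functional equation. Thus $L(u+1,\pi)\ne0$.

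As $\Lambda(s,\pi)$ has no pole with $s\ge1$, (T3) gives $g(\pi)\ge k$. Then \eqref{zeros} and (T4) give $g(\pi)\ge k+u$. Finally (T4) and Lemma~\ref{local} give $g(\pi)=k+u$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}
Put $u=n-k$. The hypothesis says that $u\ge1$ and $k\ge5u+9$. For $\xi$ as in Proposition~\ref{late}, $\vartheta^{(n)}(\xi)$ is a non-zero cusp form. The image of $\vartheta^{(n)}$ is stable under all Hecke operators \cite[Kapitel~IV]{Fr1}. So its intersection with $S_k^n$, being non-zero, contains an eigenform $F\neq0$. Proposition~\ref{compl} applies to $F$. \qed

\subsection{Conclusion of the proof of Theorem~\ref{few}}
We list the entries of $\rr$ in decreasing order, stopping at $1$. The first two are $n$ and $n-1$. After that, an even entry $m\ge20$ is followed by $m-c$, where $c$ is the largest integer $\le m/4$ with $c\equiv1\bmod4$. Any other entry $m$ is followed by $m-1$.

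Let us count the entries. If $n\le20$, then $t=n\le7\log n+6$. Let $n>20$. An even entry smaller than $n$ is reached after at most two steps. From an even entry $m\ge20$, two more steps lead to the even entry $m'=m-c-1$, and $c\ge m/4-7/2$ gives $m'-10\le\frac34(m-10)$. So there are at most $1+\log(n/10)/\log(4/3)$ such double steps, and they are followed by at most $17$ entries. Hence
\[ t\le 22+\frac{2\log(n/10)}{\log(4/3)}\le7\log n+6. \]

Now let $0\ne F\in S_k^n$. Since $k\ge(n+3)/2$, \cite[Theorem~1.1]{BD} provides a lattice $M$ with $a_F(M)\ne0$ and $d_t:=d(M)$ odd and square-free. Thus
\[ \xi_t=\sum_{M\in X_{n,d_t}}\frac{a_F(M)}{|\Or(M)|}\,[M]\ne0. \]
We choose odd primes $d_{t-1},\dots,d_1$ successively so that $\xi_i=\res_{r_i,d_i}\xi_{i+1}\ne0$. For a gap of length one this is possible by Lemma~\ref{hyper}. For a longer gap, $d_{i+1}$ is a prime, $r_{i+1}$ is even and $r_i\ge\frac34r_{i+1}$. Then $\vartheta^{(r_i)}(\xi_{i+1})\ne0$ by Proposition~\ref{upper}, and Proposition~\ref{long} applies.

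The set $X_{1,d_1}$ has a single element, so $\deg\xi_1\ne0$. This number is the coefficient of $d_1^{-s_1}\cdots d_t^{-s_t}$ in \eqref{twist}. \qed

\begin{rmk}[Size of the gaps]
The largest gap of the $\rr$ just constructed is $n/4+O(1)$. On the other hand, take $u\equiv3\bmod4$, $k=5u+9$ and $n=6u+9$ in Theorem~\ref{main}. Then $k\ge(n+3)/2$ and $2k-n=2n/3+3$. So for infinitely many $n$, no $\rr$ with a gap larger than $2n/3+3$ has the property in Theorem~\ref{few}.
\end{rmk}

\section{An application to character twists and Rankin convolutions}

Since \eqref{genus} holds genus by genus, the usual arithmetic twists of $D(F,s)$ do not detect our forms either. For a Dirichlet character $\chi$ modulo $q$, Choie and Kohnen \cite{CK} considered the series
\[ D_\chi(F,s)=\sum_T\frac{\chi(\tr T)\,a_F(T)}{\epsilon_q(T)}(\det T)^{-s}. \]
Here $T$ is taken modulo the principal congruence subgroup of level $q$ in $\SL(n,\Z)$, and $\epsilon_q(T)$ is the order of its stabilizer in that group.

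\begin{cor}
Let $F$ be as in Theorem~\ref{main}. Then $D_\chi(F,s)=0$ for every $\chi$. Moreover, if $G$ is a Siegel Eisenstein series or an Ikeda lift of degree $n$ and level one, then the Rankin convolution
\[ \sum_M\frac{a_F(M)\,\overline{a_G(M)}}{|\Or(M)|}\,d(M)^{-s} \]
is identically zero.
\end{cor}

\begin{proof}
When we collect the terms of $D_\chi(F,s)$ into $\SL(n,\Z)$-classes, the class of $T$ receives the factor $\sum_{U\in\SL(n,\Z/q\Z)}\chi(\tr U^tTU)$. This depends only on the genus of $T$. Indeed, every $\ell$-adic lattice has an automorphism of determinant $-1$, so matrices in one genus are equivalent under $\SL(n,\Z_\ell)$ for all $\ell$. The numbers $a_G(M)$ are also genus invariants, as they are given by the discriminant and the local Siegel series. Both assertions now follow from \eqref{genus}.
\end{proof}

\end{document}
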